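\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Global weak solutions with conserved mass for the Keller-Segel system with arbitrarily strong logarithmic sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the parabolic-parabolic Keller-Segel system with logarithmic sensitivity has global weak solutions in every dimension $n\ge3$, for every value of the sensitivity coefficient, and for nonnegative measures as initial data. Both equations hold as integral identities with integrable fluxes, no defect measure occurs, and the mass is conserved. The solutions are classical outside a closed set of times of Hausdorff dimension zero. They are obtained by convex integration and are not unique: they approximate every smooth positive solution of the system with an added integrable flux, uniformly in time in $L^p$ for $p<3/2$. This approximation property fails for $p=3/2$, and it fails if the exceptional set of times is required to be countable.
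\\[1ex]
{\bf Keywords}: chemotaxis; convex integration; global existence; logarithmic sensitivity; weak solution.\\
MSC 2020: 35D30, 35A01, 35A02, 35K55, 92C17.
\end{abstract}

\section{Introduction}
Cells which follow the gradient of a signal of their own making tend to aggregate. In dimensions three and higher, linear diffusion is often too weak to keep their density bounded, and it is then unclear in which sense the model can be solved for all times. We study this question for the Keller-Segel system \cite{KS} with a response of Weber-Fechner type:
\begin{subequations}\label{KS}
\begin{align}
&\partial_tu=\nabla\cdot\Big(\nabla u-\chi\frac uv\nabla v\Big)&&\text{in }\R^+\times\Omega,\label{Equ}\\
&\partial_tv=\Delta v-v+u&&\text{in }\R^+\times\Omega,\label{Eqv}\\
&\partial_\nu u=\partial_\nu v=0&&\text{in }\R^+\times\partial\Omega,\label{bc}\\
&u(0,\cdot)=u_0,\quad v(0,\cdot)=v_0&&\text{in }\Omega.
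\end{align}
\end{subequations}
Here $\Omega\subset\R^n$ is a smooth bounded domain with outer unit normal $\nu$, and $\chi>0$.

For $n=2$ and regular data, Ahn and Hwang \cite{AH} have recently obtained bounded classical solutions for all $\chi$. For $n\ge3$ no such result is expected, since the parabolic-elliptic version of \eqref{KS} admits blow-up when $\chi>\frac{2n}{n-2}$ \cite{NS}. Winkler \cite{W11} found global classical solutions for $\chi<\sqrt{2/n}$ and global weak solutions for
\begin{align}
\chi<\sqrt{\frac{n+2}{3n-4}}.\label{chiW}
\end{align}
Substantially larger values of $\chi$ were reached by relaxing the notion of solution. Stinner and Winkler \cite{SW} treated radial data and $\chi<\sqrt{n/(n-2)}$. Lankeit and Winkler \cite{LW} replaced \eqref{Equ} by a variational inequality for $u^pv^q$ and covered general regular data for
\begin{align}
\chi<\sqrt8\quad\text{if }n=3,\qquad\chi<\frac n{n-2}\quad\text{if }n\ge4;\label{chiLW}
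\end{align}
see also \cite{Fu}. Zhigun \cite{Z} reached all $\chi>0$ with generalised supersolutions. In that concept \eqref{Equ} is replaced by an inequality for $u^{-a}v^{-b}$, equation \eqref{Eqv} acquires an unknown nonnegative measure $\mu$ as an additional source, and the mass of $u$ is only bounded from above. The data have to be positive integrable functions with $u_0^{-a}v_0^{-b}\in L^1(\Omega)$. To our knowledge, it has remained open for large $\chi$ whether there is a global solution which satisfies even \eqref{Eqv} as it stands.

We show that weak solvability requires no restriction on $\chi$ at all. For every $n\ge3$, every $\chi>0$, and measure data, we construct solutions which satisfy both equations in the usual weak sense, conserve mass, and are classical at all times outside a closed set of dimension zero.

The proof does not rest on a priori estimates. We add a residual flux $R$ to \eqref{Equ} and remove it by iteration. The difficulty is that a logarithmic sensitivity does not let taxis dominate diffusion: in an aggregate of size $r$, the self-generated drift $\chi\nabla\log v$ is only of order $1/r$, whatever the amplitude. We therefore do not try to cancel $R$ in one step. Instead, we let small, fast aggregates carry it. Holding such an aggregate together requires a new residual flux, but this flux is almost parallel to the motion, so its $L^1$ norm exceeds that of $R$ only by a quadratic error. A ripple running backwards through the aggregate produces a taxis flux in the direction of motion. For every $\chi>0$ the scales can be chosen so that this gain exceeds all losses, and $\|R\|_{L^1}$ then decreases by a fixed factor.

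The general strategy is that of convex integration \cite{DS}. Concentrated, and then moving, building blocks were used for transport equations by Modena and Sz\'ekelyhidi \cite{MSz} and by Modena and Sattig \cite{MSa}. The idea of preserving positivity through a nonnegative principal perturbation is taken from Bru\'e, Colombo and De Lellis \cite{BCD}. Gluing exact solutions in order to confine the residual to few times is due to Buckmaster, Colombo and Vicol \cite{BCV} and Cheskidov and Luo \cite{CL} in the Navier-Stokes setting. For the parabolic-elliptic Keller-Segel system with linear sensitivity, non-uniqueness was obtained in \cite{LP} by a different, spectral method.

{\it Section \ref{SecSol}} contains the definitions and the main results. In {\it Section \ref{SecAppr}} we develop the two operations on approximate solutions which are iterated in {\it Section \ref{SecEx}}. In {\it Section \ref{SecCl}} we prove that the approximation result is optimal in two respects. {\it Appendix \ref{App}} lists the standard parabolic facts which we use.

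\section{Weak solutions to \eqref{KS}}\label{SecSol}
Throughout, $n\ge3$, $\chi>0$, and
\begin{align}
u_0,v_0\text{ are finite nonnegative Radon measures on }\Ob,\qquad M:=u_0(\Ob)>0.\label{ini}
\end{align}
We write $\R^+=(0,\infty)$, $\R_0^+=[0,\infty)$, and
\[
J(u,v):=\chi\frac uv\nabla v,\qquad\cL:=\partial_t-\Delta+1.
\]

\begin{Definition}[Weak solution]\label{defsol}
A pair of a.e.\ positive functions
\[
u,v\in C(\R^+;L^1(\Omega))\cap L^1_{loc}(\R_0^+;W^{1,1}(\Omega))
\]
is a \underline{weak solution} to \eqref{KS} if $J(u,v)\in L^1_{loc}(\R_0^+\times\Ob)$ and, for all $\varphi\in C^1_c(\R_0^+\times\Ob)$,
\begin{align}
-\int_0^\infty\!\!\int_\Omega u\,\partial_t\varphi-\int_{\Ob}\varphi(0,\cdot)\,du_0&=-\int_0^\infty\!\!\int_\Omega\big(\nabla u-J(u,v)\big)\cdot\nabla\varphi,\label{weaku}\\
-\int_0^\infty\!\!\int_\Omega v\,\partial_t\varphi-\int_{\Ob}\varphi(0,\cdot)\,dv_0&=\int_0^\infty\!\!\int_\Omega\big(-\nabla v\cdot\nabla\varphi+(u-v)\varphi\big).\label{weakv}
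\end{align}
It is \underline{classical off} a closed set $S\subset\R_0^+$ if $u$ and $v$ are smooth and positive in $(\R^+\setminus S)\times\Ob$ and satisfy \eqref{Equ}--\eqref{bc} there.
\end{Definition}

Our main result is the following.

\begin{Theorem}[Existence of weak solutions]\label{TheoEx}
Let $n\ge3$ and $\chi>0$, and let $(u_0,v_0)$ satisfy \eqref{ini}. Then \eqref{KS} has infinitely many weak solutions with the following properties:
\begin{enumerate}
\item[(i)] $u\in C(\R^+;L^p(\Omega))$ for all $p\in[1,\frac32)$, and $\int_\Omega u(t,\cdot)=M$ for all $t>0$;
\item[(ii)] $(u,v)$ is classical off a closed set of Hausdorff dimension zero;
\item[(iii)] if $u_0\in L^p(\Omega)$ with $p\in[1,\frac32)$, then $u(t,\cdot)\to u_0$ in $L^p(\Omega)$ as $t\to0$.
\end{enumerate}
If \eqref{KS} has a positive classical solution of class $C^{1,2}([0,T]\times\Ob)$ and $T_0<T$, then infinitely many of these weak solutions agree with it up to time $T_0$.
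\end{Theorem}

\begin{Remark}[Comparison with earlier concepts]~
\begin{enumerate}
\item Neither \eqref{chiW} nor \eqref{chiLW} is needed. In comparison with \cite{Z}, the measure $\mu$ vanishes, the mass control becomes an identity, and \eqref{Equ} itself is solved. The data may be singular or vanish on open sets, and even $v_0=0$ is allowed.
\item The variational inequalities of \cite{LW,Z} hold, as identities, on every compact time interval on which our solutions are classical. We do not claim that they hold across the exceptional times, nor that our solutions are limits of the regularisation used in those papers. We leave open whether there is always a weak solution which satisfies such an inequality globally.
\end{enumerate}
\end{Remark}

We deduce {\it Theorem \ref{TheoEx}} from a density result for the following objects.

\begin{Definition}[Approximate solution]\label{defappr}
An \underline{approximate solution} is a triple $(u,v,R)$, smooth in $\R^+\times\Ob$ and with $u,v>0$ there, such that
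\begin{align}
\partial_tu=\nabla\cdot\big(\nabla u-J(u,v)-R\big),\qquad\cL v=u,\qquad\partial_\nu u=\partial_\nu v=R\cdot\nu=0\ \text{ on }\partial\Omega,\label{appr}
\end{align}
the fields $\nabla u$, $\nabla v$, $J(u,v)$ and $R$ belong to $L^1((0,1)\times\Omega)$, and $(u,v)(t,\cdot)\to(u_0,v_0)$ weakly-$*$ as $t\to0$. We call $R$ the \underline{residual}.
\end{Definition}

The residual need not be small. By a gauge we mean a continuous increasing function $h:\R_0^+\to\R_0^+$ with $h(0)=0$. The associated Hausdorff measure on $\R$ is denoted by $\mathcal H^h$.

\begin{Theorem}[Density of weak solutions]\label{TheoDense}
Let $(\bar u,\bar v,\bar R)$ be an approximate solution, $p\in[1,\frac32)$, $\eps>0$, and let $h$ be a gauge. Then there is a weak solution $(u,v)$, classical off a closed set $S$ with $\mathcal H^h(S)=0$, such that
\[
\sup_{t>0}\|u(t,\cdot)-\bar u(t,\cdot)\|_{L^p(\Omega)}\le\eps.
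\]
The difference $u-\bar u$ lies in $C(\R_0^+;L^q(\Omega))$ for all $q\in[1,\frac32)$ and vanishes at $t=0$. If $\bar R=0$ for $t\le T_0$, one can achieve $(u,v)=(\bar u,\bar v)$ for $t\le T_0$.
\end{Theorem}

The last theorem shows that here $S$ cannot in general be countable, and that $p$ cannot be $\frac32$.

\begin{Theorem}[Classical solutions]\label{TheoCl}~
\begin{enumerate}
\item[(i)] Let $(u^*,v^*)$ be a positive classical solution to \eqref{KS} of class $C^{1,2}([0,T]\times\Ob)$. Let $(u,v)$ be a weak solution with the same data and with $u,v\in C([0,T];L^1(\Omega))$. If it is classical off a countable closed set, then $(u,v)=(u^*,v^*)$ up to time $T$.
\item[(ii)] Let $(\bar u,\bar v,\bar R)$ be an approximate solution. If there are weak solutions $(u_k,v_k)$ with $u_k-\bar u\to0$ in $L^{3/2}((0,T)\times\Omega)$, then $(\bar u,\bar v)$ solves \eqref{Equ}--\eqref{bc} classically for $0<t<T$.
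\end{enumerate}
\end{Theorem}

\begin{Remark}[Notation]
We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$ and, for a time interval $I$, $\|\cdot\|_I$ for the norm in $L^1(I\times\Omega)$. The Neumann heat semigroup $e^{t\Delta}$ and the right inverse $\cB$ of the divergence are described in {\it Appendix \ref{App}}. Constants $C$ may change from line to line, but never depend on the parameter which is being sent to a limit.
\end{Remark}

\section{Smooth approximations for \eqref{KS}}\label{SecAppr}
\subsection{A first approximate solution}
Let $\bar u$ be smooth and positive in $\R^+\times\Ob$, with $\partial_\nu\bar u=0$ and $\int_\Omega\bar u\equiv M$. Then
\begin{align}
\bar v(t):=e^{t(\Delta-1)}v_0+\int_0^te^{(t-s)(\Delta-1)}\bar u(s)\,ds,\qquad\bar R:=\nabla\bar u-J(\bar u,\bar v)-\cB\,\partial_t\bar u\label{complete}
\end{align}
complete it to a smooth solution of \eqref{appr} with $\bar v>0$. Whether this is an approximate solution depends only on the behaviour of $\bar u$ near $t=0$.

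\begin{Lemma}\label{start}
An approximate solution exists for all data \eqref{ini}. If $u_0\in L^p(\Omega)$ with $1\le p<\infty$, the one constructed below satisfies $\bar u(t)\to u_0$ in $L^p(\Omega)$ as $t\to0$.
\end{Lemma}

\begin{proof}
Take a smooth nondecreasing $\theta:\R^+\to(0,1]$ with $\theta(t)=t^{1/(2n)}$ for small $t$ and $\theta=1$ for $t\ge1$. Set
\[
\bar u:=(1-\theta)e^{\theta\Delta}u_0+\theta M/|\Omega|
\]
and use \eqref{complete}. The data are attained as claimed. For $t\le1$, estimates \eqref{A1}--\eqref{A3} give
\[
\|\bar u\|_\infty\le Ct^{-\frac14},\qquad\|\nabla\bar u\|_1+\|\nabla\bar v\|_1\le Ct^{-\frac12},\qquad\|\cB\,\partial_t\bar u\|_1\le C\theta'\theta^{-\frac12}.
\]
These bounds are integrable over $(0,1)$, so only $J(\bar u,\bar v)$ remains to be checked. From $\bar u\ge\theta M/|\Omega|$ we obtain $\bar v\ge t^2/C$ for $t\le1$. Since $\frac d{dt}\int_\Omega\log\bar v\ge\int_\Omega|\nabla\log\bar v|^2-|\Omega|$, it follows that
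\[
\int_t^1\!\!\int_\Omega|\nabla\log\bar v|^2\le C(1+|\log t|).
\]
By the Cauchy-Schwarz inequality, $\|J(\bar u,\bar v)\|_{(t,2t)}\le Ct^{1/4}(1+|\log t|)^{1/2}$ for $t\le\frac12$. This is summable over $t=2^{-j}$.
\end{proof}

\subsection{A travelling profile}
We work in variables $(s,y)\in\R\times\R^3$, write $H:=\partial_s-\Delta_y$, and identify $\R^3$ with $\R^3\times\{0\}\subset\R^n$. Fix smooth functions $a_0,b_0:\R^3\to[0,1]$, supported in the open unit ball, with $a_0\not\equiv0$ and $b_0=1$ on $\supp a_0$. Put
\[
m:=\int_{\R^3}b_0,\qquad\ell:=\max|\nabla b_0|\ge1.
\]
For $N\ge3$ let
\[
a:=a_0(y-N^3se_1),\qquad b:=b_0(y-N^3se_1),\qquad\Theta:=N^2y_1+N^4s,
\]
and define
\[
\psi:=\tfrac14N^{-8}a\cos\Theta,\quad\phi:=\partial_1^2\psi,\quad U:=b+H\phi,\quad B:=N^3b-H^2\partial_1\psi,\quad F:=Be_1+\nabla b.
\]
Thus $b$ is the aggregate and $H\phi$ is the ripple. These functions are bounded, together with their derivatives, and are supported in $\cT:=\{(s,y):|y-N^3se_1|\le1\}$. Since $\partial_sb=-N^3\partial_1b$, we have
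\begin{align}
HU+\nabla\cdot F=0,\qquad\int_{\R^3}U\,dy=m,\qquad\int_{\R^3}F\,dy=N^3m\,e_1.\label{block}
\end{align}
The following lemma is the key step. It says that, after the taxis flux has been subtracted, $F$ has a smaller $L^1$ norm than the net flux which the profile transports.

\begin{Lemma}\label{gain}
There are $N\ge3$ and $\kappa\in(0,1)$, depending only on $\chi$ and the fixed functions $a_0,b_0$, such that
\begin{align}
U\ge0,\qquad|\phi|\le N^{-3},\qquad|\nabla\phi|\le\tfrac13,\label{small}
\end{align}
and such that, for some bounded measurable function $P$ supported in $\cT$,
\begin{align}
&|F-\chi UX|\le P\qquad\text{for all }X\in\R^n\text{ with }|X-\nabla\phi|\le4\ell N^{-3},\label{P1}\\
&\int_{\R^3}P(s,y)\,dy\le(1-\kappa)N^3m\qquad\text{for all }s\in\R.\label{P2}
\end{align}
\end{Lemma}

\begin{proof}
All bounds in this proof are uniform in $N$, $s$ and $y$. A $y$-derivative contributes a factor of at most $N^2$ when it falls on the trigonometric factor in $\psi$, and $O(1)$ when it falls on $a$. For an $s$-derivative the factors are $N^4$ and $O(N^3)$. Hence
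\[
\phi=O(N^{-4}),\qquad\nabla\phi=O(N^{-2}),\qquad H^2\partial_1\psi=O(N^2),
\]
and, more precisely,
\[
\partial_1\phi=\tfrac14N^{-2}a\sin\Theta+O(N^{-4}),\qquad\partial_s\phi=\tfrac14a\sin\Theta+O(N^{-1}),\qquad\Delta\phi=\tfrac14a\cos\Theta+O(N^{-2}).
\]
In particular, $|H\phi|\le\frac12$ for large $N$. Since $b=1$ on $\supp\psi$, we obtain for large $N$ both \eqref{small} and
\[
\tfrac12b\le U\le2b,\qquad B\ge\tfrac12N^3b.
\]
Moreover, $\int b\,\partial_1\phi\,dy=\int\partial_1\phi\,dy=0$ and $\int\Delta\phi\,\partial_1\phi\,dy=0$. Therefore, for large $N$,
\begin{align}
\int U\partial_1\phi\,dy=\int\partial_s\phi\,\partial_1\phi\,dy=\frac{N^{-2}}{16}\int a^2\sin^2\Theta\,dy+O(N^{-3})\ge\gamma N^{-2},\qquad\gamma:=\frac1{64}\int a_0^2.\label{ratchet}
\end{align}
Here we used that $\int a^2\cos2\Theta\,dy=O(N^{-2})$, by an integration by parts.

Let $X$ be as in \eqref{P1} and set $Y:=\nabla b-\chi UX$, so that $F-\chi UX=Be_1+Y$. As $b_0$ is nonnegative and has bounded second derivatives, $|\nabla b|^2\le Cb$. Hence $|Y|^2\le Cb$. Where $b>0$, the inequality $|Z|\le(B^2+|Z|^2)/(2B)$ yields
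\[
|Be_1+Y|\le B+Y_1+\frac{|Y|^2}{2B}\le B+\partial_1b-\chi U\partial_1\phi+CN^{-3}\mathbf 1_{\cT}=:P.
\]
Where $b=0$, we have $F=0$, $U=0$ and $P\ge0$. This proves \eqref{P1}. By \eqref{ratchet},
\[
\int P\,dy\le N^3m-\chi\gamma N^{-2}+CN^{-3}\le N^3m-\tfrac12\chi\gamma N^{-2}
\]
for large $N$. We fix such an $N$ and obtain \eqref{P2} with $\kappa=\chi\gamma/(2mN^5)$.
\end{proof}

From now on $N$ and $\kappa$ are fixed.

\subsection{Periodic arrays of profiles}
Write $x=(x',x'')\in\R^3\times\R^{n-3}$. Let $\Lambda\subset\R^3$ be a lattice whose dual lattice contains no nonzero vector orthogonal to $e_1$. By rotating and dilating $\mathbb Z^3$ one obtains such lattices with any prescribed cell volume $|\Lambda|$. For $r>0$ and a bounded measurable function $G$ supported in $\cT$ we set
\[
[G]_r(t,x):=\sum_{\xi\in\Lambda}G\Big(\frac t{r^2},\frac{x'-\xi}r\Big).
\]
The summands are supported in the sets $\{|x'-\xi-cte_1|\le r\}$, where $c:=N^3/r$. These sets are disjoint for small $r$, and so
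\begin{align}
\sup_t\|[G]_r(t)\|_q\le Cr^{3/q}\qquad\text{for }1\le q<\infty.\label{size}
\end{align}

\begin{Lemma}\label{array}
The following statements hold as $r\to0$.
\begin{enumerate}
\item[(i)] Let $f\in C_c(\R\times\R^n)$ and $g\in\R$. If $\int G(s,y)\,dy=g$ for all $s$, then
\[
r^{-3}\iint f\,[G]_r\,dxdt\to\frac g{|\Lambda|}\iint f\,dxdt.
\]
If $f\ge0$ and $\int G(s,y)\,dy\le g$ for all $s$, the limit superior is at most the right-hand side.
\item[(ii)] There are smooth functions $V_r$ on $\R\times\R^n$ with $\cL V_r=r^{-2}[U]_r+[\phi]_r$ such that, uniformly in $(t,x)$,
\begin{align}
|V_r|\le3N^{-3}+o(1),\qquad\big|r\nabla V_r-[\nabla\phi]_r\big|\le2\ell N^{-3}+o(1),\label{Vsup}
\end{align}
and
\begin{align}
\sup_t\big(\|V_r(t)\|_q+r\|\nabla V_r(t)\|_q\big)\to0\qquad\text{for }1\le q<\infty.\label{Vq}
\end{align}
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $\tilde f(t,z):=\sum_{\xi\in\Lambda}\int f(t,z+\xi,x'')\,dx''$. Since $f$ is uniformly continuous,
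\[
r^{-3}\int f\,[G]_r\,dx=\tilde f(t,cte_1)\int G(t/r^2,y)\,dy+o(1)
\]
uniformly in $t$. It thus suffices to show that $\int\tilde f(t,cte_1)\,dt\to|\Lambda|^{-1}\iint f$ as $c\to\infty$. We approximate $\tilde f$ uniformly by its Fej\'er sums in $z$. The zero mode gives the claimed limit. The contribution of any other mode tends to zero by the Riemann-Lebesgue lemma, because its frequency is not orthogonal to $e_1$.

(ii) Let $\Gamma_s$ be the heat kernel of $\R^3$ and put
\[
W_r(t):=r^{-2}\int_0^\infty e^{-s}\,\Gamma_s*[b]_r(t-s)\,ds,\qquad V_r:=[\phi]_r+W_r,
\]
with convolution in $x'$. Then $\cL W_r=r^{-2}[b]_r$, which gives the equation for $V_r$. Both $W_r$ and $r\ell^{-1}|\nabla W_r|$ are bounded by
\begin{align}
r^{-2}\sum_{\xi\in\Lambda}\int_0^\infty e^{-s}\int_{|z|<r}\Gamma_s(x'-\xi-cte_1+cse_1-z)\,dzds.\label{wake}
\end{align}
Since $\sum_\xi\Gamma_s(\cdot-\xi)\le C(1+s^{-3/2})$, the range $s\ge r^{3/2}$ contributes $O(r^{1/4})$.

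Let $d$ be the minimal distance in $\Lambda$. For $s\le r^{3/2}$ and small $r$ we have $|cse_1-z|\le d/4$. The sum of the kernels over those $\xi$ with $|x'-\xi-cte_1|\ge d/2$ is then bounded, and it contributes $O(r)$. At most one lattice point remains. For this one we enlarge the ball $\{|z|<r\}$ to the slab $\{|z_1|<r\}$ and use the formula
\[
\int_0^\infty\frac1{\sqrt{4\pi s}}\,e^{-\frac{(\tau+cs)^2}{4s}}\,ds=\frac1c\,e^{-c\max\{\tau,0\}}\le\frac1c\qquad(\tau\in\R).
\]
Its contribution is at most $r^{-2}\cdot2r/c=2N^{-3}$. Hence \eqref{wake} is at most $2N^{-3}+o(1)$, and \eqref{Vsup} follows from \eqref{small}.

Finally, the integral of $|V_r|+r|\nabla V_r|$ over a periodicity cell is $O(r)$, uniformly in $t$. Interpolation with \eqref{Vsup} gives \eqref{Vq}.
\end{proof}

\subsection{Localisation in time}
In the rest of this section, $(u,v,R)$ is an approximate solution and $I=(t_0,t_2)$ with $0<t_0<t_2<\infty$. A {\it modification in $I$} is an approximate solution $(\tilde u,\tilde v,\tilde R)$ which equals $(u,v,R)$ at all times outside a compact subset of $I$. We measure the change of the fluxes by
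\[
D_I:=\|\nabla\tilde u-\nabla u\|_I+\|J(\tilde u,\tilde v)-J(u,v)\|_I.
\]
A change of $u$ affects $v$ at all later times. The next lemma removes this tail.

\begin{Lemma}\label{cut}
Let $t_1\in I$ and $I':=(t_1,t_2)$. Let $(u_k,v_k,R_k)$ be smooth solutions of \eqref{appr} in $(0,t_2]\times\Ob$ with $u_k,v_k>0$, each of which equals $(u,v,R)$ up to some time later than $t_0$. Assume that
\begin{align}
\|(u_k-u,v_k-v)\|_{L^\infty(I'\times\Omega)}+\|(\nabla u_k-\nabla u,\nabla v_k-\nabla v,R_k-R)\|_{I'}\to0.\label{tail}
\end{align}
Then for large $k$ there are modifications in $I$ which equal $(u_k,v_k,R_k)$ for $t\le t_1$ and which also satisfy \eqref{tail}.
\end{Lemma}

Note that \eqref{tail} implies $\|J(u_k,v_k)-J(u,v)\|_{I'}\to0$, because $v$ has a positive minimum on $\bar I\times\Ob$.

\begin{proof}
Integrating \eqref{appr} over $\Omega$, we see that $f:=u_k-u$ and $q:=v_k-v$ have spatial mean zero at each time. Take $\eta\in C^\infty(\R;[0,1])$ with $\eta=1$ on $(-\infty,t_1]$ and $\eta=0$ near $[t_2,\infty)$. Set
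\begin{align*}
\tilde v&:=v+\eta q,\qquad\tilde u:=u+\eta f+\eta'q,\\
\tilde R&:=(1-\eta)\big(J(u,v)+R\big)+\eta\big(J(u_k,v_k)+R_k\big)-J(\tilde u,\tilde v)-\cB\big(2\eta'f+(\eta''-\eta')q\big).
\end{align*}
Since $\cL q=f$, we have $\cL\tilde v=\tilde u$ and
\[
(\partial_t-\Delta)\tilde u=(1-\eta)(\partial_t-\Delta)u+\eta(\partial_t-\Delta)u_k+2\eta'f+(\eta''-\eta')q.
\]
Thus \eqref{appr} holds, including the boundary conditions. Positivity for large $k$ and the convergence follow from \eqref{tail} and \eqref{A3}.
\end{proof}

\subsection{Reduction of the residual}

\begin{Lemma}\label{reduce}
There is a constant $C_0$, independent of $(u,v,R)$ and $I$, with the following property. For all $p\in[1,\frac32)$ and $\eps>0$ there is a modification in $I$ such that
\[
\|\tilde R\|_I\le(1-\kappa)\|R\|_I+\eps,\qquad D_I\le C_0\|R\|_I+\eps,\qquad\sup_t\|\tilde u-u\|_p\le\eps.
\]
\end{Lemma}

\begin{proof}
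It suffices to obtain the bounds with a fixed multiple of $\eps$.

\smallskip\noindent{\bf Step 1} (Decomposition). We approximate $R/v$ in $L^1(I\times\Omega)$ by a step function on finitely many disjoint closed cubes, and then the indicator functions of the cubes by smooth cut-offs. This yields finitely many $\sigma_i\in C_c^\infty(I\times\Omega;[0,1])$ with disjoint supports, numbers $\lambda_i>0$, and unit vectors $e^i$ such that $A_i:=\sigma_iv$ and $R^0:=\sum_i\lambda_iA_ie^i$ satisfy
\begin{align}
\|R-R^0\|_I\le\eps,\qquad\sum_i\lambda_i\iint A_i(1-\sigma_i)\le\eps.\label{decomp}
\end{align}
Observe that $\|R^0\|_I=\sum_i\lambda_i\iint A_i$. In every term with index $i$, the functions $[\,\cdot\,]_r$ and $V_r$ will be formed in orthonormal coordinates with $e_1=e^i$, using a lattice $\Lambda_i$ with
\[
|\Lambda_i|=N^3m/\lambda_i.
\]

\smallskip\noindent{\bf Step 2} (The perturbation). Put
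\[
U_r:=r^{-2}\sum_iA_i[U]_r\ge0,\qquad F_r:=r^{-3}\sum_iA_i[F]_r,\qquad f_r:=(\partial_t-\Delta)U_r+\nabla\cdot(F_r-R^0).
\]
By \eqref{size},
\begin{align}
\sup_t\|U_r\|_p\le Cr^{\frac3p-2}\to0.\label{Up}
\end{align}
Due to \eqref{block}, the terms of order $r^{-4}$ in $f_r$ cancel, and
\[
f_r=\sum_i\Big(r^{-2}[U]_r(\partial_t-\Delta)A_i+\big(r^{-3}[F-2\nabla U]_r-\lambda_ie^i\big)\cdot\nabla A_i\Big).
\]
Hence $f_r\in C_c^\infty(I\times\Omega)$ is bounded in $L^\infty(I;L^1(\Omega))$. By {\it Lemma \ref{array}}(i), \eqref{block}, and the choice of $\Lambda_i$,
\begin{align}
\iint f_r\varphi\to0\qquad\text{for all }\varphi\in C(\bar I\times\Ob).\label{fweak}
\end{align}
For $\delta\in(0,1)$ we introduce the correctors
\[
K_r(t):=\int_0^\delta\nabla e^{s\Delta}f_r(t)\,ds,\qquad\zeta_r(t):=-e^{\delta\Delta}\int_0^tf_r(s)\,ds.
\]
They are smooth, they satisfy $K_r\cdot\nu=\partial_\nu\zeta_r=0$, and
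\begin{align}
f_r+\partial_t\zeta_r+\nabla\cdot K_r=0.\label{corr}
\end{align}
By \eqref{A2}, $\|K_r\|_I\le C\sqrt\delta$ with $C$ independent of $r$ and $\delta$. We fix $\delta$ so that $\|K_r\|_I\le\eps$ for all small $r$. The family $\zeta_r$ is then bounded in $W^{1,\infty}(I;C^2(\Ob))$, and by \eqref{fweak} it tends to zero in the sense of distributions. The Arzel\`a-Ascoli theorem gives
\begin{align}
\zeta_r\to0\qquad\text{in }C(\bar I;C^1(\Ob)).\label{zeta}
\end{align}
For $t\le t_2$ we now define
\begin{align*}
u_r&:=u+U_r+\zeta_r,\qquad v_r:=v+q_r,\qquad q_r(t):=\int_0^te^{(t-s)(\Delta-1)}(U_r+\zeta_r)(s)\,ds,\\
R_r&:=(R-R^0)+K_r+\nabla\zeta_r+\big(F_r-J(U_r,v_r)\big)+\big(J(u,v)-J(u+\zeta_r,v_r)\big).
\end{align*}
Since $U_r\ge0$, \eqref{zeta} shows that $u_r\ge u/2$ and $v_r\ge v/2$ for small $r$. By \eqref{corr} and the linearity of $J$ in its first argument, $(u_r,v_r,R_r)$ solves \eqref{appr}. It equals $(u,v,R)$ before the first time which occurs in the supports of the $\sigma_i$. By \eqref{Up}, \eqref{zeta} and \eqref{A1}--\eqref{A2}, we have $q_r\to0$ in $C(\bar I;W^{1,1}(\Omega))$. As $|\nabla\log v_r-\nabla\log v|\le C(|q_r|+|\nabla q_r|)$, it follows that
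\begin{align}
\|J(u,v)-J(u+\zeta_r,v_r)\|_I\to0.\label{background}
\end{align}

\smallskip\noindent{\bf Step 3} (The drift inside the aggregates). The remainder $z_r:=q_r-\sum_iA_iV_r$ vanishes at $t_0$, satisfies the Neumann condition, and solves
\[
\cL z_r=\zeta_r-\sum_i\Big(A_i[\phi]_r+V_r(\partial_t-\Delta)A_i-2\nabla A_i\cdot\nabla V_r\Big).
\]
By \eqref{size}, \eqref{Vq} and \eqref{zeta}, the right-hand side is $o(1/r)$ in $L^\infty(I;L^{2n}(\Omega))$. Hence \eqref{A2} gives $r\nabla z_r\to0$ uniformly. If we write $\nabla A_i\cdot\nabla V_r=\nabla\cdot(V_r\nabla A_i)-V_r\Delta A_i$, the right-hand side becomes the sum of a function and the divergence of a compactly supported field, both of which tend to zero in $L^\infty(I;L^{2n}(\Omega))$. So \eqref{A1}--\eqref{A2} also give $z_r\to0$ uniformly.

On $\supp\sigma_i$ we have $v_r=v(1+\sigma_iV_r)+z_r$. Therefore $X_r:=r\nabla\log v_r$ satisfies there, uniformly,
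\[
X_r-\sigma_i[\nabla\phi]_r=\frac{\sigma_i\big(r\nabla V_r-[\nabla\phi]_r\big)-\sigma_i^2V_r[\nabla\phi]_r}{1+\sigma_iV_r}+o(1).
\]
Using \eqref{small}, \eqref{Vsup}, $3N^{-3}\le\frac19$ and $\ell\ge1$, we conclude for small $r$ that
\begin{align}
\big|X_r-\sigma_i[\nabla\phi]_r\big|\le\tfrac98(2\ell+1)N^{-3}+o(1)\le4\ell N^{-3}\qquad\text{on }\supp\sigma_i.\label{drift}
\end{align}

\smallskip\noindent{\bf Step 4} (Conclusion). By \eqref{drift}, we may apply \eqref{P1} to $X=X_r+(1-\sigma_i)[\nabla\phi]_r$. This gives
\[
|F_r-J(U_r,v_r)|=r^{-3}\sum_iA_i\big|[F]_r-\chi[U]_rX_r\big|\le r^{-3}\sum_iA_i\big([P]_r+\chi(1-\sigma_i)[U]_r\big).
\]
By {\it Lemma \ref{array}}(i), \eqref{block}, \eqref{P2} and \eqref{decomp},
\[
\limsup_{r\to0}\|F_r-J(U_r,v_r)\|_I\le(1-\kappa)\|R^0\|_I+\chi\eps.
\]
Together with \eqref{decomp}, \eqref{zeta}, \eqref{background} and the bound for $K_r$, this yields
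\[
\limsup_{r\to0}\|R_r\|_I\le(1-\kappa)\|R\|_I+(3+\chi)\eps.
\]
Next, $|X_r|\le1+\ell$ on $\supp\sigma_i$ by \eqref{drift}. Another application of {\it Lemma \ref{array}}(i), with \eqref{zeta} and \eqref{background}, shows that
\[
\limsup_{r\to0}\Big(\|\nabla u_r-\nabla u\|_I+\|J(u_r,v_r)-J(u,v)\|_I\Big)\le C_0\|R^0\|_I,
\]
where
\[
C_0:=\frac1{N^3m}\sup_s\int_{\R^3}\big(|\nabla U|+\chi(1+\ell)U\big)\,dy.
\]
Also, $\sup_t\|u_r-u\|_p\to0$ by \eqref{Up} and \eqref{zeta}.

Finally, choose $t_1\in I$ such that all $\sigma_i$ vanish for $t\ge t_1$. For such $t$, the terms $U_r$, $F_r$, $R^0$ and $K_r$ vanish, and $q_r=z_r$. Thus \eqref{tail} holds as $r\to0$, and {\it Lemma \ref{cut}} provides the required modification for small $r$.
\end{proof}

\subsection{Concentration of the residual in time}

\begin{Lemma}\label{concentrate}
For every gauge $h$ and every $\eps>0$ there is a modification in $I$ with
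\[
\|\tilde R\|_I\le\|R\|_I+\eps,\qquad D_I\le\eps,\qquad\sup_t\|\tilde u-u\|_\infty\le\eps,
\]
and there are finitely many non-overlapping closed intervals $I_l\subset\bar I$ with $\sum_lh(|I_l|)\le\eps$ such that $\tilde R(t,\cdot)=0$ for all $t\in\bar I\setminus\bigcup_lI_l$.
\end{Lemma}

\begin{proof}
Fix $t_1\in I$ with $h(t_2-t_1)\le\eps/2$, and divide $[t_0,t_1]$ into $k$ equal parts. Take $\delta_k>0$, smaller than half their length, with $(k+1)h(2\delta_k)\le\eps/2$. Choose $0\le g_k\in C^\infty(\R)$ with these properties:
\begin{itemize}
\item $g_k=1$ near $(-\infty,t_0]\cup[t_1,\infty)$;
\item $g_k$ has mean value $1$ over each of the $k$ parts;
\item in $[t_0,t_1]$, $g_k$ vanishes outside the $\delta_k$-neighbourhoods of the $k+1$ nodes.
\end{itemize}
The intervals $I_l$ will be the closures of these neighbourhoods in $[t_0,t_1]$, together with $[t_1,t_2]$.

Let $t\in\bar I$, and let $w$ be a continuous function on $[t_0,t]$ with values in a Banach space and modulus of continuity $\omega$. Subtracting a constant from $w$ on each complete part, we find that
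\begin{align}
\Big\|\int_{t_0}^t(g_k-1)w\,ds\Big\|\le2|I|\Big(\omega\big(|I|/k\big)+\frac1k\sup\|w\|\Big).\label{average}
\end{align}
In particular, $\|g_kR\|_I\to\|R\|_I$. The map $(t,s)\mapsto e^{(t-s)\Delta}\nabla\cdot R(s)$ is uniformly continuous from $\{t_0\le s\le t\le t_2\}$ into $C(\Ob)\cap H^1(\Omega)$. Hence \eqref{average} also shows that
\[
w_k(t):=-\int_{t_0}^t(g_k(s)-1)e^{(t-s)\Delta}\nabla\cdot R(s)\,ds\to0\qquad\text{in }C\big(\bar I;C(\Ob)\cap H^1(\Omega)\big).
\]

Let $(u_k,v_k)$ be the local solution of \eqref{appr} with the prescribed residual $R_k:=g_kR$ which equals $(u,v)$ up to time $t_0$; see {\it Appendix \ref{App}}. By uniqueness it equals $(u,v)$ slightly beyond $t_0$, so it is smooth. With $J_k:=J(u_k,v_k)-J(u,v)$ we have
\[
u_k-u=w_k-\int_{t_0}^te^{(t-s)\Delta}\nabla\cdot J_k\,ds,\qquad v_k-v=\int_{t_0}^te^{(t-s)(\Delta-1)}(u_k-u)\,ds.
\]
Set $y_k(t):=\|u_k-u\|_\infty+\|v_k-v\|_{W^{1,\infty}(\Omega)}$. As long as $y_k\le\frac12\min_{\bar I\times\Ob}\min\{u,v\}$, the functions $u_k,v_k$ are positive and $\|J_k\|_\infty\le Cy_k$. Then \eqref{A1}--\eqref{A2} give
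\[
y_k(t)\le\sup_{\bar I}\|w_k\|_\infty+C\int_{t_0}^t(t-s)^{-\frac12}y_k(s)\,ds,
\]
and the singular Gronwall lemma yields $y_k\le C\sup_{\bar I}\|w_k\|_\infty$. For large $k$ the solution therefore exists and is positive up to $t_2$, and $y_k\to0$ uniformly. The energy estimate for the heat equation gives
\[
\|\nabla(u_k-u-w_k)\|_{L^2(I\times\Omega)}\le\|J_k\|_{L^2(I\times\Omega)}\to0,
\]
so that $\|\nabla u_k-\nabla u\|_I\to0$ as well. Since $R_k=R$ for $t\ge t_1$, {\it Lemma \ref{cut}} applies and completes the proof.
\end{proof}

\section{Convergence to a weak solution: proof of {\it Theorems \ref{TheoEx} and \ref{TheoDense}}}\label{SecEx}

\begin{proof}[Proof of Theorem \ref{TheoDense}]
Replacing $h(s)$ by $h(s)+s$, we may assume that $h(s)\ge s$. Put $T_0=0$ if no $T_0$ is prescribed. Let $\eps_j:=2^{-j}\eps$, and let $p_j\in[1,\frac32)$ increase to $\frac32$. We divide $[T_0,\infty)$ into intervals of unit length and carry out the following construction on each of them. The constructions do not interfere with each other, because all modifications take place in the interiors.

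Let $I^0=[\tau,\tau+1]$ be one of these intervals. We start with $(u^0,v^0,R^0):=(\bar u,\bar v,\bar R)$ and the family $\mathcal I_0:=\{I^0\}$. Suppose that we have an approximate solution $(u^{j-1},v^{j-1},R^{j-1})$ and a finite family $\mathcal I_{j-1}$ of non-overlapping closed intervals, with union $S_{j-1}$, such that $R^{j-1}=0$ for $t\in I^0\setminus S_{j-1}$.

If one of the intervals begins at $t=0$, we split off a piece $[0,\alpha]$ with
\[
h(\alpha)+\|R^{j-1}\|_{(0,\alpha)}\le\eps_j/2,
\]
change nothing there, and put this piece into $\mathcal I_j$. In the interior of each remaining interval we apply {\it Lemma \ref{reduce}} and then {\it Lemma \ref{concentrate}}, and we put the resulting intervals $I_l$ into $\mathcal I_j$. This gives an approximate solution $(u^j,v^j,R^j)$ whose residual vanishes in $I^0\setminus S_j$, where $S_j\subset S_{j-1}$ is the union of $\mathcal I_j$. It equals its predecessor in $I^0\setminus S_{j-1}$ and near the endpoints of $I^0$. Write $E_j:=\|R^j\|_{I^0}$. With sufficiently small tolerances in the two lemmas we obtain
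\begin{align}
&E_j\le(1-\kappa)E_{j-1}+\eps_j,\label{it1}\\
&\|\nabla u^j-\nabla u^{j-1}\|_{I^0}+\|J(u^j,v^j)-J(u^{j-1},v^{j-1})\|_{I^0}\le C_0E_{j-1}+\eps_j,\label{it2}\\
&\sup_t\big(\|u^j-u^{j-1}\|_p+\|u^j-u^{j-1}\|_{p_j}\big)\le\eps_j,\label{it3}\\
&\sum_{I\in\mathcal I_j}h(|I|)\le\eps_j.\label{it4}
\end{align}

By \eqref{it1}, $\sum_jE_j<\infty$. In particular, $R^j\to0$ in $L^1(I^0\times\Omega)$. By \eqref{it3}, $u^j-\bar u$ converges in $C(I^0;L^q(\Omega))$ for all $q<\frac32$. Since $\cL(v^j-\bar v)=u^j-\bar u$, estimates \eqref{A1}--\eqref{A2} show that $v^j-\bar v$ converges in $C(I^0;W^{1,1}(\Omega))$. We denote the limits by $u-\bar u$ and $v-\bar v$. They vanish at both endpoints of $I^0$, and $\|u-\bar u\|_p\le\eps$ at all times. By \eqref{it2}, the sequences $\nabla u^j$ and $J(u^j,v^j)$ converge in $L^1(I^0\times\Omega)$. The limit of the first one is $\nabla u$.

The set $S(I^0):=\{\tau,\tau+1\}\cup\bigcap_jS_j$ is compact. By \eqref{it4}, it is a null set for $\mathcal H^h$ and for the Lebesgue measure. Near any other time in $I^0$, the sequence $(u^j,v^j,R^j)$ is eventually independent of $j$, and its residual vanishes. So $(u,v)$ is a smooth positive solution there. This also shows that $J(u^j,v^j)\to J(u,v)$ almost everywhere, which identifies the second limit.

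We now put the unit intervals together and set $(u,v):=(\bar u,\bar v)$ for $t\le T_0$. The union $S$ of the sets $S(I^0)$ is locally finite, hence closed, and $\mathcal H^h(S)=0$. Every $(u^j,v^j,R^j)$ is an approximate solution. It therefore satisfies \eqref{weakv}, as well as \eqref{weaku} with the additional term $\iint R^j\cdot\nabla\varphi$ on the right-hand side. Letting $j\to\infty$, we obtain \eqref{weaku} and \eqref{weakv} for $(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoEx}]
We apply {\it Theorem \ref{TheoDense}} to the approximate solution from {\it Lemma \ref{start}}, with $h(s)=1/\log(e+1/s)$. For each $d>0$ we have $s^d\le C(d)h(s)$ on $[0,1]$, so that $S$ has dimension zero. The continuity claims in (i) and (iii) follow from those for $\bar u$ and $u-\bar u$. Testing \eqref{weaku} with functions of $t$ alone gives the conservation of mass.

Suppose that a classical solution $(u^*,v^*)$ is given on $[0,T]$. It is smooth for $t>0$. We then start from $\bar u:=(1-\theta)u^*+\theta M/|\Omega|$ instead, where $\theta\in C^\infty(\R;[0,1])$ vanishes for $t\le T_0$ and equals $1$ for $t\ge(T_0+T)/2$. We define $\bar v$ by \eqref{complete} and take
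\[
\bar R:=\cB\big(\nabla\cdot(\nabla\bar u-J(\bar u,\bar v))-\partial_t\bar u\big).
\]
This is an approximate solution whose residual vanishes for $t\le T_0$.

In either case we may replace $\bar u$ by $\bar u+\lambda\varphi$ and recompute $\bar v$ and $\bar R$. Here $0\not\equiv\varphi\in C_c^\infty((T_0+1,T_0+2)\times\Omega)$ has spatial mean zero, $|\lambda|$ is small, and $T_0=0$ in the first case. Each of these infinitely many densities is a uniform-in-time $L^1$ limit of solutions with the required properties. The set of such solutions is therefore infinite.
\end{proof}

\section{Classical solutions to \eqref{KS}: proof of {\it Theorem \ref{TheoCl}}}\label{SecCl}

\begin{proof}[Proof of (i)]
We use a relative version of the functional $\int u^pv^q$ from \cite{W11,LW}. Let $\vartheta:=\frac14(1+\chi)^{-2}$ and
\begin{align*}
\Psi(\alpha,\beta)&:=\vartheta\alpha+\beta+1-\vartheta-(1+\alpha^\vartheta)\sqrt\beta\\
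&\phantom{:}=\tfrac12\big(\sqrt\beta-\alpha^\vartheta\big)^2+\tfrac12\big(\sqrt\beta-1\big)^2+\tfrac12\big(2\vartheta\alpha+1-2\vartheta-\alpha^{2\vartheta}\big).
\end{align*}
Near $(1,1)$, this function is bounded below by a positive multiple of the squared distance to $(1,1)$. Elsewhere it is bounded below by a positive multiple of $1+\alpha+\beta$. We have $\Psi_\beta=1-(1+\alpha^\vartheta)/(2\sqrt\beta)$, which vanishes at $(1,1)$ and satisfies $\Psi_\beta\cdot(\alpha-\beta)\le\alpha+(1+\alpha^\vartheta)\sqrt\beta$. Since $4\vartheta\le1$, it follows that
\begin{align}
\big(\sqrt\beta-1\big)^2+\sqrt\beta\,(1-\alpha^\vartheta)^2+\big(\Psi_\beta\cdot(\alpha-\beta)\big)_+\le C\Psi\qquad\text{for all }\alpha,\beta>0.\label{Psi}
\end{align}

Now set $\alpha:=u/u^*$, $\beta:=v/v^*$, and $\mathcal E(t):=\int_\Omega u^*\Psi(\alpha,\beta)$. As $\Psi$ is continuous on the closed quadrant and grows at most linearly, $\mathcal E$ is continuous on $[0,T]$, and $\mathcal E(0)=0$. Write
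\[
X:=\nabla\log\alpha,\quad Y:=\nabla\log\beta,\quad\mathcal J:=J(u^*,v^*)-\nabla u^*,\quad Z:=\mathcal J-\nabla u^*+2u^*\nabla\log v^*.
\]
At the times at which $(u,v)$ is classical, \eqref{KS} gives
\begin{align*}
u^*\partial_t\alpha+\mathcal J\cdot\nabla\alpha&=\nabla\cdot\big(u^*\alpha(X-\chi Y)\big),\\
u^*\partial_t\beta+\mathcal J\cdot\nabla\beta&=\nabla\cdot(u^*\nabla\beta)+Z\cdot\nabla\beta+\frac{(u^*)^2}{v^*}(\alpha-\beta).
\end{align*}
Since $\partial_tu^*=-\nabla\cdot\mathcal J$ and all normal components vanish, integration by parts yields
\[
\mathcal E'=-\int_\Omega u^*Q+\int_\Omega Z\cdot\Psi_\beta\nabla\beta+\int_\Omega\frac{(u^*)^2}{v^*}\Psi_\beta\cdot(\alpha-\beta),
\]
where
\[
Q=\vartheta\alpha^\vartheta\sqrt\beta\Big((1-\vartheta)|X|^2-\big(1+(1-\vartheta)\chi\big)X\cdot Y+\frac\chi2|Y|^2\Big)+\frac14(1+\alpha^\vartheta)\sqrt\beta\,|Y|^2.
\]
Minimising over $X$ and using $\vartheta(1+\chi)^2/(4(1-\vartheta))\le\frac14$, we get $Q\ge\frac14\sqrt\beta\,|Y|^2$. Further,
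\[
\Psi_\beta\nabla\beta=\nabla\big(\sqrt\beta-1\big)^2+\tfrac12\sqrt\beta\,(1-\alpha^\vartheta)Y.
\]
We integrate the contribution of the first term by parts, using that $Z\cdot\nu=0$ and that $\nabla\cdot Z$ is bounded. To the second term we apply Young's inequality and absorb the part containing $|Y|^2$ by means of $Q$. In view of \eqref{Psi}, we arrive at $\mathcal E'\le C\mathcal E$ outside a countable set. A continuous function whose derivative is nonpositive outside a countable set is nonincreasing. Applied to $e^{-Ct}\mathcal E$, this gives $\mathcal E\equiv0$, that is, $\alpha=\beta=1$.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $\tau\in(0,T)$. Each $v_k$ is given by the Duhamel formula, and its source $u_k\ge0$ has mass $M$. The positivity of the Neumann heat kernel therefore gives $v_k\ge1/C$ in $(\tau,T)\times\Omega$. By maximal regularity, $v_k-\bar v\to0$ in $L^{3/2}(0,T;W^{2,3/2}(\Omega))$.

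For a smooth positive function $f$ with $\partial_\nu f=0$,
\[
\int_\Omega\frac{|\nabla f|^3}{f^{3/2}}=2\int_\Omega f^{-\frac12}\,\nabla\cdot(|\nabla f|\nabla f)\le C\Big(\int_\Omega\frac{|\nabla f|^3}{f^{3/2}}\Big)^{\frac13}\|D^2f\|_{3/2}.
\]
We apply this to $f=e^{s\Delta}v_k(t)$, let $s\to0$ using Fatou's lemma, and integrate in $t$. It follows that $\nabla\log v_k$ is bounded in $L^3((\tau,T)\times\Omega)$. It thus converges weakly to $\nabla\log\bar v$ in this space. Since $u_k\to\bar u$ strongly in $L^{3/2}((\tau,T)\times\Omega)$, we obtain $J(u_k,v_k)\to J(\bar u,\bar v)$ in the sense of distributions. The smooth pair $(\bar u,\bar v)$ therefore satisfies \eqref{Equ} for $\tau<t<T$. Equations \eqref{Eqv} and \eqref{bc} hold by definition.
\end{proof}

\appendix
\section{Standard parabolic facts}\label{App}
The Neumann heat semigroup $e^{t\Delta}$ is strongly continuous on $C(\Ob)$, on $H^1(\Omega)$, and on $L^p(\Omega)$ for $1\le p<\infty$. Its kernel is smooth and strictly positive on $\Ob\times\Ob$ for $t>0$. For $1\le p\le q\le\infty$ and $0<t\le T$,
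\begin{align}
\|e^{t\Delta}f\|_q&\le C\,t^{-\frac n2(\frac1p-\frac1q)}\|f\|_p,\label{A1}\\
\|\nabla e^{t\Delta}f\|_q+\|e^{t\Delta}\nabla\cdot G\|_q&\le C\,t^{-\frac12-\frac n2(\frac1p-\frac1q)}\big(\|f\|_p+\|G\|_p\big),\label{A2}
\end{align}
where $G\in C^1(\Ob;\R^n)$ and $G\cdot\nu=0$. See \cite[Lemma 1.3]{W10}; the estimate for $G$ is dual to the gradient estimate. For $p=1$, the bounds for $f$ extend to finite measures. For large $t$, the gradient bound holds with an exponentially decaying factor.

For $f$ of mean zero we set $\cB f:=\nabla w$, where $\Delta w=f$ and $\partial_\nu w=0$. This operator preserves smoothness, and $\cB f=-\int_0^\infty\nabla e^{s\Delta}f\,ds$. Hence
\begin{align}
\nabla\cdot\cB f=f,\qquad\cB f\cdot\nu=0,\qquad\|\cB f\|_1\le C\|f\|_1.\label{A3}
\end{align}

By duality, a weak solution of the Neumann problem for $\cL w=f$ with integrable $f$ is unique and is given by the Duhamel formula. For zero initial data and $1<p<\infty$, it satisfies $\|w\|_{L^p(0,T;W^{2,p}(\Omega))}\le C\|f\|_{L^p((0,T)\times\Omega)}$ \cite[Chapter IV]{LSU}.

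Finally, let a smooth field $R$ with $R\cdot\nu=0$ be prescribed, along with smooth positive data at a time $t_0$. Then \eqref{appr} has a unique local classical solution. It is smooth for $t>t_0$, and it can be continued as long as $u$, $v$, $1/v$ and $\nabla v$ remain bounded. This follows from the usual contraction argument based on \eqref{A1}--\eqref{A2}, as in \cite[Lemma 3.1]{BBTW}, and from linear parabolic regularity theory \cite{LSU}.

\end{document}
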